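\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ch}{\widehat{\mathcal{C}}}
\newcommand{\Zh}{\widehat{\mathcal{Z}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Nak}{\mathbb{N}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\DD}{\boldsymbol{D}}
\newcommand{\EE}{\boldsymbol{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Rep}{Rep}

\title[Ribbon structures without finiteness]{Ribbon structures of the
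Drinfeld center without finiteness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the twists and the ribbon structures of the Drinfeld center of
the ind-completion of an arbitrary tensor category $\C$. Twists correspond to
invertible objects of the center twisted by the double dual, and a twist is
ribbon exactly when the square of its object satisfies an explicit identity in
$\C$. If $\C$ is Frobenius, the only invertible solution is the Radford
object. Hence the classification by square roots, due to Kauffman and Radford
for finite-dimensional Hopf algebras and to Shimizu for finite tensor
categories, extends to all Frobenius tensor categories. We also solve the
identity for the representations of every connected affine algebraic group in
characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{twist} of a braided monoidal category with braiding $c$ is a natural
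automorphism $\theta$ of the identity functor such that
\begin{equation}\label{eq:twist}
 \theta_{M\otimes N}=(\theta_M\otimes\theta_N)\,c_{N,M}\,c_{M,N}.
\end{equation}
We call it a \emph{ribbon structure} if moreover
\begin{equation}\label{eq:ribbon}
 b\,(\theta_M\otimes\id_N)=b\,(\id_M\otimes\theta_N)
 \quad\text{for every morphism } b:M\otimes N\to\one .
\end{equation}
When each functor $\Hom(-\otimes N,\one)$ is represented by an object
$N^\vee$, condition \eqref{eq:ribbon} says that
$\theta_{N^\vee}=(\theta_N)^\vee$. It is therefore the usual axiom for rigid
categories, and the axiom of Boyarchenko and Drinfeld \cite{BD} when the unit
is a dualizing object.

Kauffman and Radford \cite{KR} described the ribbon elements of the Drinfeld
double of a finite-dimensional Hopf algebra by square roots of the two
distinguished grouplike elements. Shimizu \cite[Theorem 5.4]{Sh} extended this
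to a finite tensor category $\C$, building on his classification \cite{ShP} of
the pivotal structures of the center $\mathcal{Z}(\C)$. Write $S$ for the left
duality functor. His theorem identifies the ribbon structures of
$\mathcal{Z}(\C)$ with the invertible objects $\bb$ of the $S^2$-twisted center
for which $S^2(\bb)\otimes\bb$ is the \emph{Radford object}, that is, the
distinguished invertible object of \cite{ENO} with its $S^4$-isomorphism.

Later work has refined the finite picture. M\"uller and Woike \cite{MW} proved
that the center of a pivotal finite tensor category is a ribbon
Grothendieck--Verdier category. Ha\"ioun, Stewart and Sytilidis \cite{HSS}
related the square root condition to the string net module of the sphere.
Outside the finite case, Halbig and Zorman \cite{HZ} showed that the
parametrization of pivotal structures fails for general rigid monoidal
categories, while Shibata and Shimizu \cite{SS} constructed the Radford
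isomorphism for Frobenius tensor categories. We know of no classification of
the ribbon structures of the center beyond the finite case.

This paper removes the finiteness hypothesis. For infinite $\C$, the category
$\mathcal{Z}(\C)$ can be too small to tell different square roots apart
(Remark~\ref{rem:free}), so we work with the center $\Zh$ of the
ind-completion of $\C$. For comodules over a Hopf algebra, $\Zh$ is the
category of all Yetter--Drinfeld modules. For finite $\C$, it has the same
twists and ribbon structures as $\mathcal{Z}(\C)$. Our main result,
Theorem~\ref{thm:main}, has three parts.
\begin{enumerate}
\item For \emph{every} tensor category $\C$, the twists of $\Zh$ are in
bijection with the isomorphism classes of invertible objects $\bb$ of the
$S^2$-twisted center.
\item For \emph{every} tensor category $\C$, the twist given by $\bb$ is
ribbon if and only if $S^2(\bb)\otimes\bb$ is \emph{of Radford type}. This
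means that it satisfies the identity \eqref{eq:radford}, which is formulated
inside $\C$.
\item If $\C$ is Frobenius, the Radford object is the only invertible object
of Radford type. Thus the ribbon structures are its square roots.
\end{enumerate}
Part (3) contains Shimizu's theorem. It also covers all semisimple tensor
categories, and it gives a Kauffman--Radford theorem for co-Frobenius Hopf
algebras. Part (2) applies where there are no projective objects at all. For a
connected affine algebraic group $G$ in characteristic zero, we use it to show
that the ribbon structures on conjugation-equivariant sheaves on $G$ are the
pairs consisting of a square root of $\det(\mathrm{Ad})^{-1}$ and a central
element $z$ with $z^2=e$. For a general non-Frobenius category we do not claim
that an invertible object of Radford type exists or is unique.

The proof in \cite{Sh} computes the Radford object of the finite tensor
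category $\mathcal{Z}(\C)$. Since $\Zh$ is not rigid, and need not be
generated by rigid objects, a different argument is required. We do borrow
several tools. The map $\Theta$ below is Shimizu's \cite{ShP,Sh}, and the free
objects of the center come from \cite{DS,BV}. The Nakayama functor and its
compatibility with adjoints are due to Fuchs, Schaumann and Schweigert
\cite{FSS}, and were carried over to coalgebras in \cite{SS}. Our replacement
of $\Hom$ by $\Ext^n$ in that functor is modelled on the use of homological
integrals in $S^4$-formulas for Gorenstein Hopf algebras \cite{BZ,WZ}.

\subsection*{Organization of this paper}

Section~\ref{sec:prelim} fixes conventions. In Section~\ref{sec:center} we
prove that $\Theta$ is bijective for any tensor category; the main step is the
determination of the grouplike elements of a coend. Section~\ref{sec:radford}
introduces objects of Radford type and constructs them from Nakayama functors.
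The main theorem is stated and proved in Section~\ref{sec:main}, which ends
with the applications.

\section{Preliminaries: Tensor categories and their ind-completions}
\label{sec:prelim}

\subsection{Tensor categories}

The base field $k$ is algebraically closed, of any characteristic. As in
\cite{EGNO}, a \emph{tensor category} is an essentially small, locally finite,
$k$-linear abelian rigid monoidal category with bilinear tensor product and
simple unit. It is \emph{Frobenius} if each simple object has an injective
hull in it. We fix a tensor category $\C$.

The left dual $X^*$ comes with $\ev_X:X^*\otimes X\to\one$ and
$\coev_X:\one\to X\otimes X^*$. Following \cite[\S2.2]{Sh}, we take $\C$
strict, and we take $S=(-)^*$ and the right duality ${}^*(-)$ strict and
mutually inverse. Then $(\ev_X)^{**}=\ev_{X^{**}}$ and
$(\coev_X)^{**}=\coev_{X^{**}}$. Juxtaposition of morphisms denotes
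composition.

\subsection{Ind-completions}\label{subsec:ind}

The ind-completion $\Ch$ of $\C$ is a Grothendieck category. Each of its
objects is the directed union of its subobjects in $\C$, and $\Hom(X,-)$
preserves filtered colimits for $X\in\C$. The tensor product, the functor
$S^2$ and natural transformations extend to $\Ch$ by filtered colimits, and we
keep the same symbols for the extensions. The tensor product of $\Ch$ is exact
and preserves colimits in each variable. Tensoring with a nonzero object of
$\C$ is faithful.

For $N\in\Ch$, the morphisms $V\to N$ with $V\in\C$ are jointly epic. If $\C$
is Frobenius, then also the morphisms $N\to W$ with $W\in\C$ are jointly
monic. Indeed, injective objects of $\C$ remain injective in $\Ch$
\cite[\S2]{SS}, so the embedding of a simple subobject of $N$ into its
injective hull extends to $N$.

\begin{lemma}\label{lem:rot}
There are bijections
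$\rot_{M,X}:\Hom(\one,M\otimes X)\to\Hom(\one,X\otimes M^{**})$, natural in
$M,X\in\Ch$, such that
\begin{gather}
 \rot_{M\otimes N,X}=\rot_{N,X\otimes M^{**}}\circ\rot_{M,N\otimes X},
 \label{eq:rot1}\\
 \rot_{M,V^*}\big((f\otimes\id)\coev_V\big)=(\id\otimes f^{**})\coev_{V^*}
 \qquad(V\in\C,\ f:V\to M).\label{eq:rot2}
\end{gather}
\end{lemma}

\begin{proof}
For $M\in\C$, compose the natural bijections
$\Hom(\one,M\otimes X)\cong\Hom(M^*,X)\cong\Hom(\one,X\otimes M^{**})$. This
gives
\[
 \rot_{M,X}(p)=(\ev_M\otimes\id)(\id_{M^*}\otimes p\otimes\id_{M^{**}})
 \coev_{M^*}.
\]
For $M,N\in\C$, equation \eqref{eq:rot1} follows from the formulas for the
evaluation and coevaluation of a tensor product. Equation \eqref{eq:rot2} for
$f=\id$ is a zigzag identity. The general case follows by naturality, since
both Hom functors preserve filtered colimits in $M$.
\end{proof}

\section{The Drinfeld center and its variants}\label{sec:center}

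\subsection{Twisted centers}

Let $F$ be one of $\id$, $S^2$, $S^4$. An object of $\Zh(F)$ is an object
$M\in\Ch$ with a natural transformation
$\sigma_M(X):M\otimes X\to F(X)\otimes M$ ($X\in\C$) such that
\[
 \sigma_M(\one)=\id,\qquad
 \sigma_M(X\otimes Y)=(\id\otimes\sigma_M(Y))(\sigma_M(X)\otimes\id).
\]
Morphisms are the morphisms of $\Ch$ commuting with $\sigma$. Rigidity of $\C$
makes $\sigma_M$ invertible. An object of $\Zh(F)$ is called
\emph{invertible} if its underlying object is an invertible object of $\C$,
and $\Inv\Zh(F)$ is the set of isomorphism classes of such objects. The
\emph{square} of an invertible object $\bb=(\beta,\tau)$ of $\Zh(S^2)$ is
\[
 S^2(\bb)\otimes\bb=\big(\beta^{**}\otimes\beta,\
 (\tau_X^{**}\otimes\id_\beta)(\id_{\beta^{**}}\otimes\tau_X)\big)\in\Zh(S^4).
\]

The category $\Zh:=\Zh(\id)$ is the Drinfeld center of $\Ch$. Its tensor
product and braiding are given by
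$\sigma_{M\otimes N}(X)=(\sigma_M(X)\otimes\id)(\id\otimes\sigma_N(X))$ and
$c_{M,N}=\sigma_M(N)$. We write $U:\Zh\to\Ch$ for the forgetful functor. The
objects of $\Zh$ with underlying object in $\C$ form $\mathcal{Z}(\C)$.

\subsection{Free objects}

For $M\in\Zh$ and $X\in\C$, put
$a_M(X)=(\ev_X\otimes\id)(\id\otimes\sigma_M(X)):X^*\otimes M\otimes X\to M$.
Then
\begin{align}
 \sigma_M(X)&=(\id_X\otimes a_M(X))(\coev_X\otimes\id),\label{eq:a1}\\
 \sigma_M(X^*)^{-1}&=(a_M(X)\otimes\id_{X^*})(\id\otimes\coev_X).
 \label{eq:a2}
\end{align}
In this way half-braidings on $M$ correspond to dinatural families $a_M$ with
$a_M(\one)=\id$ and $a_M(X\otimes Y)=a_M(Y)(\id\otimes a_M(X)\otimes\id)$.
For $V\in\Ch$, form the coend
\[
 T(V)=\int^{X\in\C}X^*\otimes V\otimes X\in\Ch,
 \qquad i_X(V):X^*\otimes V\otimes X\to T(V).
\]
The rule $a(Y)(\id\otimes i_X(V)\otimes\id)=i_{X\otimes Y}(V)$ makes $T(V)$ an
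object $L(V)$ of $\Zh$, and $L$ is left adjoint to $U$ with unit
$\eta_V=i_{\one}(V)$ (cf.\ \cite{DS,BV}). The morphism $\tilde f:L(V)\to M$
adjoint to $f:V\to U(M)$ is given by
\begin{equation}\label{eq:adj}
 \tilde f\,i_X(V)=a_M(X)(\id\otimes f\otimes\id).
\end{equation}
Let $T_2(V,W):L(V\otimes W)\to L(V)\otimes L(W)$ be adjoint to
$\eta_V\otimes\eta_W$. By \eqref{eq:a1} and \eqref{eq:adj},
\begin{equation}\label{eq:T2}
 T_2(V,W)\,i_X(V\otimes W)=(i_X(V)\otimes i_X(W))
 (\id_{X^*\otimes V}\otimes\coev_X\otimes\id_{W\otimes X}).
\end{equation}

\begin{lemma}\label{lem:freepair}
Let $V\in\C$ and $N\in\Zh$. Every morphism $b_0:V\otimes N\to\one$ of $\Ch$
equals $b(\eta_V\otimes\id_N)$ for some morphism $b:L(V)\otimes N\to\one$ of
$\Zh$.
\end{lemma}

\begin{proof}
Let $h:L(V\otimes N)\to L(V)\otimes N$ be adjoint to $\eta_V\otimes\id_N$. By
\eqref{eq:adj},
$h\,i_X(V\otimes N)=(i_X(V)\otimes\id_N)(\id\otimes\sigma_N(X))$. Thus $h$ is
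the coend of the isomorphisms $\id\otimes\sigma_N(X)$, and is invertible. Take
$b=\tilde b_0h^{-1}$.
\end{proof}

\subsection{Grouplike elements of the coend}

As a linear category, $\C$ is the category of finite-dimensional right
comodules over a coalgebra $\Gamma$ \cite[Theorem 1.9.15]{EGNO}. Let $X'$ be
the linear dual of $X\in\C$, a left comodule. The bifunctor
$(X,Y)\mapsto X'\otimes_kY$ identifies the Deligne product
$\C^{\mathrm{op}}\boxtimes\C$ with the category of finite-dimensional
$\Gamma$-bicomodules. Bilinear biexact functors on $\C^{\mathrm{op}}\times\C$,
and natural transformations between them, extend uniquely to exact functors on
the Deligne product and natural transformations between these
(\cite[\S5]{De}, \cite[Proposition 1.11.2]{EGNO}).

So for $V\in\C$ there is an exact, colimit-preserving functor $B_V$ from all
$\Gamma$-bicomodules to $\Ch$ with
\[
 B_V(X'\otimes_kY)=X^*\otimes V\otimes Y .
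\]
The simple bicomodules are the $X'\otimes_kY$ with $X,Y$ simple, so $B_{\one}$
is faithful. The matrix coefficient maps
$\mathrm{cf}_X:X'\otimes_kX\to\Gamma$ exhibit $\Gamma$ as the coend
$\int^XX'\otimes_kX$. Hence
\[
 T(V)=B_V(\Gamma),\qquad i_X(V)=B_V(\mathrm{cf}_X).
\]
Let $\Gamma_X$ be the image of $\mathrm{cf}_X$. If $X$ is simple, then
$\mathrm{cf}_X$ is injective and the subcoalgebra $\Gamma_X$ determines $X$ up
to isomorphism. Consequently \emph{$i_X(V)$ is a monomorphism with image
$B_V(\Gamma_X)$ for simple $X$}. In particular $\eta_V$ is a monomorphism.

\begin{lemma}\label{lem:grouplike}
Let $g:\one\to T(\one)$ be a nonzero morphism with
$T_2(\one,\one)g=g\otimes g$. Then there is an invertible object
$\alpha\in\C$ such that:
\begin{enumerate}
\item $g=i_\alpha(\one)\,\ev_\alpha^{-1}$;
\item for $V\in\C$, every morphism $\gamma$ into $T(V)$ with
$T_2(V,\one)\gamma=(\id\otimes g)\gamma$ factors through $i_\alpha(V)$.
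\end{enumerate}
\end{lemma}

\begin{proof}
For $Y\in\C$ put
\[
 \kappa_Y=(\id_Y\otimes i_Y(\one))(\coev_Y\otimes\id_Y):Y\to Y\otimes T(\one),
 \qquad Y^g=\ker(\kappa_Y-\id_Y\otimes g).
\]
The family $\kappa$ is natural, so $Z^g=Z$ for every subobject $Z$ of $Y^g$.
Applying $(\ev_Z\otimes\id)(\id_{Z^*}\otimes-)$ to the equation
$\kappa_Z=\id_Z\otimes g$ yields
\begin{equation}\label{eq:iZ}
 i_Z(\one)=g\,\ev_Z\qquad(Z\subset Y^g).
\end{equation}

The morphisms $\id_{X^*\otimes V}\otimes\kappa_Y$ extend to morphisms
$\kappa_Q:B_V(Q)\to B_V(Q)\otimes T(\one)$, natural in the bicomodule $Q$.
Naturality with respect to $\mathrm{cf}_X$ and \eqref{eq:T2} give
$\kappa_\Gamma=T_2(V,\one)$. Let $K_V(Q)$ be the kernel of
$\kappa_Q-\id\otimes g$. Then $K_V$ is a subfunctor of $B_V$ preserving
directed unions, and
\[
 K_V(X'\otimes_kY)=X^*\otimes V\otimes Y^g .
\]
Give $\Gamma\otimes_k\Gamma$ the left coaction of its first factor and the
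right coaction of its second. It is the directed union of the subbicomodules
$X'\otimes_kY$, where $X'$ and $Y$ run over the finite-dimensional left and
right coideals of $\Gamma$. The comultiplication
$\Delta:\Gamma\to\Gamma\otimes_k\Gamma$ is an injective bicomodule map.

By hypothesis $g$ factors through $K_{\one}(\Gamma)$. Hence
$K_{\one}(\Gamma\otimes_k\Gamma)\ne0$, and so $Y^g\ne0$ for some $Y\in\C$.
Choose a simple subobject $\alpha$ of $Y^g$. By \eqref{eq:iZ}, the
monomorphism $i_\alpha(\one)$ equals $g\,\ev_\alpha$. So $\ev_\alpha$ is a
nonzero monomorphism into $\one$, hence an isomorphism. By a zigzag identity
$\id_{\alpha^*}\otimes\coev_\alpha$ is then an isomorphism, and therefore so
is $\coev_\alpha$. Thus $\alpha$ is invertible and (1) holds.

Now let $Y$ be any finite-dimensional right coideal of $\Gamma$, and put
$Z=Y^g$. By \eqref{eq:iZ} and (1),
$B_{\one}(\Gamma_Z)\subset B_{\one}(\Gamma_\alpha)$. Since $B_{\one}$ is exact
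and faithful, $\Gamma_Z\subset\Gamma_\alpha$. The counit shows that
$Z\subset\Gamma_Z$, so $Y^g\subset\Gamma_\alpha$. Taking the union over $X'$
and $Y$, we obtain
$K_V(\Gamma\otimes_k\Gamma)\subset B_V(\Gamma\otimes_k\Gamma_\alpha)$. As
$B_V$ is exact, it follows that
\[
 K_V(\Gamma)\subset B_V\big(\Delta^{-1}(\Gamma\otimes_k\Gamma_\alpha)\big)
 =B_V(\Gamma_\alpha),
\]
where the equality is seen by applying the counit to the first factor. This
is (2).
\end{proof}

\subsection{Invertible objects and monoidal transformations}

Let $\bb=(\beta,\tau)\in\Zh(F)$ be invertible. Following
\cite[\S5.2]{Sh}, define $\Theta(\bb)_M:M\to F(M)$ for $M\in\Zh$ by
\begin{equation}\label{eq:Theta}
 \Theta(\bb)_M\otimes\id_\beta=\tau_M\,\sigma_M(\beta).
\end{equation}
This is a natural isomorphism $U\to FU$ depending only on the isomorphism
class of $\bb$. It is monoidal, because
\[
 \tau_{M\otimes N}\,\sigma_{M\otimes N}(\beta)
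 =(\id\otimes\tau_N)(\tau_M\sigma_M(\beta)\otimes\id)(\id\otimes\sigma_N(\beta))
 =\Theta(\bb)_M\otimes\Theta(\bb)_N\otimes\id_\beta .
\]
The next theorem is due to Shimizu when $\C$ is finite
\cite[Theorem 4.1]{ShP}.

\begin{theorem}\label{thm:Theta}
For every tensor category $\C$, the map $\Theta$ is a bijection from
$\Inv\Zh(F)$ to the set of monoidal natural isomorphisms $U\to FU$.
\end{theorem}

\begin{proof}
We first rewrite $\Theta$. Let $\alpha\in\C$ be invertible, and consider
natural transformations $\gamma'_V:F(V)\to\alpha^*\otimes V\otimes\alpha$ with
\begin{equation}\label{eq:gammaprime}
 \gamma'_{\one}=\ev_\alpha^{-1},\qquad
 (\id\otimes\coev_\alpha\otimes\id)\,\gamma'_{V\otimes W}
 =\gamma'_V\otimes\gamma'_W .
\end{equation}
These are the monoidal transformations between two strong monoidal functors on
a rigid category, so they are invertible. The formula
$\tau_V=((\gamma'_V)^{-1}\otimes\id_{\alpha^*})
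(\id_{\alpha^*\otimes V}\otimes\coev_\alpha)$
matches them bijectively with the structures $\tau$ making $\alpha^*$ an
object of $\Zh(F)$. By \eqref{eq:a2},
$(a_M(\alpha)\gamma'_M\otimes\id)\,\tau_M\,\sigma_M(\alpha^*)=\id$. Hence
\begin{equation}\label{eq:Thetainv}
 \Theta(\alpha^*,\tau)_M^{-1}=a_M(\alpha)\,\gamma'_M .
\end{equation}

Let $j:U\to FU$ be a monoidal natural isomorphism. For $V\in\C$, put
$\gamma_V=j_{L(V)}^{-1}F(\eta_V):F(V)\to T(V)$. Naturality of $j$ gives
\begin{equation}\label{eq:jgamma}
 j_M^{-1}F(f)=\tilde f\,\gamma_V\qquad(M\in\Zh,\ f:V\to U(M)).
\end{equation}
By \eqref{eq:adj}, \eqref{eq:Thetainv} and \eqref{eq:jgamma}, we have
$j=\Theta(\alpha^*,\tau)$ if and only if
\begin{equation}\label{eq:factor}
 \gamma_V=i_\alpha(V)\,\gamma'_V\qquad\text{for all }V\in\C .
\end{equation}
It remains to show that \eqref{eq:factor} has exactly one solution
$(\alpha,\gamma')$ up to isomorphism.

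Apply \eqref{eq:jgamma} to $f=\eta_V\otimes\eta_W$. Since $j$ is monoidal,
\begin{equation}\label{eq:gammamon}
 T_2(V,W)\,\gamma_{V\otimes W}=\gamma_V\otimes\gamma_W .
\end{equation}
Thus the nonzero morphism $g=\gamma_{\one}$ satisfies the hypothesis of
Lemma~\ref{lem:grouplike}. Let $\alpha$ be as in that lemma. By part (2) and
the case $W=\one$ of \eqref{eq:gammamon}, there are morphisms $\gamma'_V$
satisfying \eqref{eq:factor}. They are natural in $V$, since $i_\alpha(V)$ is
monic. Part (1) gives the first equation of \eqref{eq:gammaprime}. The second
follows from \eqref{eq:T2} and \eqref{eq:gammamon} on cancelling the
monomorphism $i_\alpha(V)\otimes i_\alpha(W)$.

Finally, for any solution the image of $\gamma_{\one}$ is
$B_{\one}(\Gamma_\alpha)$. This determines $\Gamma_\alpha$, and hence $\alpha$
up to isomorphism. Once $\alpha$ is fixed, \eqref{eq:factor} determines
$\gamma'$.
\end{proof}

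Compatibility with the half-braidings did not have to be assumed above, for
the following reason.

\begin{lemma}\label{lem:central}
Let $m\in\{0,1\}$, and let $x:U\to FU$ be a natural isomorphism with
$x_{M\otimes N}=(x_M\otimes x_N)(c_{N,M}c_{M,N})^m$. Then
\[
 F(\sigma_M(X))\,(x_M\otimes\id_{F(X)})=(\id_{F(X)}\otimes x_M)\,\sigma_M(F(X))
 \qquad(M\in\Zh,\ X\in\C).
\]
\end{lemma}

\begin{proof}
Naturality gives $x_{N\otimes M}\,c_{M,N}=F(c_{M,N})\,x_{M\otimes N}$.
Cancelling $(c_{N,M}c_{M,N})^m$ on the right, we get
$(x_N\otimes x_M)\,c_{M,N}=F(c_{M,N})(x_M\otimes x_N)$. The left side is
$(\id\otimes x_M)\,\sigma_M(F(N))\,(\id\otimes x_N)$, so the asserted equation
holds for $X=U(N)$. Both of its sides are natural in $X\in\Ch$, and every
$X\in\C$ embeds in $UL(X)$. The claim follows by exactness of the tensor
product.
\end{proof}

\begin{corollary}\label{cor:square}
If $\bb\in\Zh(S^2)$ is invertible and $j=\Theta(\bb)$, then
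$\Theta(S^2(\bb)\otimes\bb)_N=j_N^{**}j_N$ for all $N\in\Zh$.
\end{corollary}

\begin{proof}
Write $\bb=(\beta,\tau)$. By \eqref{eq:Theta} and Lemma~\ref{lem:central},
\begin{align*}
 \Theta(S^2(\bb)\otimes\bb)_N\otimes\id_{\beta^{**}}
 &=\tau_N^{**}\,(\id_{\beta^{**}}\otimes j_N)\,\sigma_N(\beta^{**})\\
 &=\tau_N^{**}\,\sigma_N(\beta)^{**}\,(j_N\otimes\id_{\beta^{**}})
 =j_N^{**}j_N\otimes\id_{\beta^{**}}.\qedhere
\end{align*}
\end{proof}

\section{Objects of Radford type}\label{sec:radford}

\subsection{The defining identity}

Let $V,W\in\C$, and let $\rho_X:V\otimes X\to X\otimes W$ be natural in
$X\in\C$. No compatibility with the tensor product is required. Define
$t(\rho):V\to W^{**}$ by
\begin{equation}\label{eq:t}
 \ev_{W^*}\,(t(\rho)\otimes\id_{W^*})=\ev_W\,\rho_{W^*}.
\end{equation}

\begin{definition}
An object $(E,\delta)$ of $\Zh(S^4)$ is \emph{of Radford type} if
\begin{equation}\label{eq:radford}
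 (\id_{V^*}\otimes\delta_W)\,\rho_{V^*\otimes E}\,(\coev_V\otimes\id_E)
 =\big((\id_{V^*}\otimes t(\rho)^{**})\,\coev_{V^*}\big)\otimes\id_E
\end{equation}
for all $V$, $W$ and $\rho$ as above.
\end{definition}

Both sides are morphisms $E\to V^*\otimes W^{****}\otimes E$. For example,
when $V=W=\one$, the identity says that a natural endomorphism of $\id_\C$
acts on $E$ by the same scalar as on $\one$.

\subsection{Nakayama functors}

Fix $n\ge0$. For $B\in\C$ consider the end
\[
 \Nak_n(B)=\int_{X\in\C}\Ext^n(X,B)\otimes_kX,\qquad
 \pi^B_X:\Nak_n(B)\to\Ext^n(X,B)\otimes_kX,
\]
where both the end and $\Ext$ are taken in $\Ch$. The functor $\Nak_0$ is the
left exact Nakayama functor of \cite{FSS,SS}. The next lemma adapts
\cite[Theorem 3.18]{FSS}.

A functor $P=V\otimes(-)\otimes W$ with $V,W\in\C$ has the left adjoint
$P^l=V^*\otimes(-)\otimes{}^*W$ and the right adjoint
$P^r={}^*V\otimes(-)\otimes W^*$. Let $\varepsilon^P:P^lP\to\id$ be the
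counit. These functors are exact, so we may identify
$\Ext^n(X,P^rB)=\Ext^n(PX,B)$. A natural transformation $\rho:P\to Q$ between
two such functors has mates $\rho^l:Q^l\to P^l$ and $\rho^r:Q^r\to P^r$. Under
our identification, $\Ext^n(X,\rho^r_B)$ becomes $\Ext^n(\rho_X,B)$.

\begin{lemma}\label{lem:nak}
The equations
$\pi_X^{P^rB}\,\psi_{P,B}=(\id\otimes\varepsilon^P_X)\,P^l(\pi^B_{PX})$ define
isomorphisms $\psi_{P,B}:P^l\Nak_n(B)\to\Nak_n(P^rB)$, natural in $B$. They
satisfy $\psi_{\id,B}=\id$ and
\begin{align}
 \psi_{PQ,B}&=\psi_{Q,P^rB}\,Q^l(\psi_{P,B}),\label{eq:psi1}\\
 \Nak_n(\rho^r_B)\,\psi_{Q,B}&=\psi_{P,B}\,\rho^l_{\Nak_n(B)}
 \qquad(\rho:P\to Q).\label{eq:psi2}
\end{align}
\end{lemma}

\begin{proof}
The functor $P^l$ preserves limits and direct sums, so
$P^l\Nak_n(B)=\int_Y\Ext^n(Y,B)\otimes_kP^lY$. The morphism $\psi_{P,B}$ is
the canonical isomorphism from this end to $\int_X\Ext^n(PX,B)\otimes_kX$
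given by the adjunction $P^l\dashv P$ \cite[Lemma 2.2]{Sh}. After composition
with $\pi_X$, both sides of \eqref{eq:psi1} become
$(\id\otimes\varepsilon^Q_XQ^l(\varepsilon^P_{QX}))\,Q^lP^l(\pi^B_{PQX})$. For
\eqref{eq:psi2}, we use the dinaturality of $\pi$, the mate identity
$\varepsilon^Q_XQ^l(\rho_X)=\varepsilon^P_X\rho^l_{PX}$, and the naturality of
$\rho^l$:
\begin{align*}
 \pi_X\,\Nak_n(\rho^r_B)\,\psi_{Q,B}
 &=(\Ext^n(\rho_X,B)\otimes\varepsilon^Q_X)\,Q^l(\pi^B_{QX})
 =(\id\otimes\varepsilon^Q_XQ^l(\rho_X))\,Q^l(\pi^B_{PX})\\
 &=(\id\otimes\varepsilon^P_X)\,P^l(\pi^B_{PX})\,\rho^l_{\Nak_n(B)}
 =\pi_X\,\psi_{P,B}\,\rho^l_{\Nak_n(B)}.\qedhere
\end{align*}
\end{proof}

Taking $P=Y^*\otimes(-)$ and $P=(-)\otimes{}^*Y$, we obtain isomorphisms
\[
 \xi^{\ell}_{Y,B}:Y^{**}\otimes\Nak_n(B)\to\Nak_n(Y\otimes B),\qquad
 \xi^{r}_{B,Y}:\Nak_n(B)\otimes{}^{**}Y\to\Nak_n(B\otimes Y).
\]
They are natural in $Y$ by \eqref{eq:psi2}, and by \eqref{eq:psi1} they make
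$\Nak_n$ a twisted bimodule functor. Therefore
\[
 D_n=\Nak_n(\one),\qquad
 \delta_X=(\xi^\ell_{X^{**},\one})^{-1}\,\xi^r_{\one,X^{**}}:
 D_n\otimes X\to X^{****}\otimes D_n
\]
is an object $\DD_n$ of $\Zh(S^4)$.

If $\C$ is Frobenius, then $\Nak_0$ is an autoequivalence of $\C$
\cite[\S\S3--5]{SS}. Since $\Nak_0\cong(-)^{**}\otimes D_0$, the object
$\DD_0$ is then invertible. We call it the \emph{Radford object} and write
$\DD_\C$ for it. For finite $\C$ this is the Radford object of \cite{Sh}, by
\cite[\S4.4]{Sh}. (The paper \cite{SS} normalizes its modular object by the
right exact Nakayama functor, which gives the inverse of $D_0$.)

\begin{theorem}\label{thm:Dn}
For every tensor category $\C$ and every $n\ge0$, the object $\DD_n$ is of
Radford type.
\end{theorem}

\begin{proof}
Write $D=D_n$. Let $\rho$ be a natural transformation from $P=V\otimes(-)$ to
$Q=(-)\otimes W$, and put $t=t(\rho)$. Its mates
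$\rho^r_{\one}:W^*\to{}^*V$ and $\rho^l_D:D\otimes{}^*W\to V^*\otimes D$
satisfy
\begin{gather}
 \ev_{{}^*V}\,(\id_V\otimes\rho^r_{\one})=\ev_W\,\rho_{W^*},\label{eq:m1}\\
 \rho_{V^*\otimes D}\,(\coev_V\otimes\id_D)
 =(\rho^l_D\otimes\id_W)(\id_D\otimes\coev_{{}^*W}).\label{eq:m2}
\end{gather}
Comparing \eqref{eq:m1} with \eqref{eq:t} gives $(\rho^r_{\one})^*=t$. By
\eqref{eq:psi2} for $B=\one$, the definition of $\delta$ and the naturality of
$\xi^\ell$,
\[
 \xi^\ell_{{}^*V,\one}\,\rho^l_D
 =\Nak_n(\rho^r_{\one})\,\xi^r_{\one,W^*}
 =\Nak_n(\rho^r_{\one})\,\xi^\ell_{W^*,\one}\,\delta_{{}^*W}
 =\xi^\ell_{{}^*V,\one}\,(t^*\otimes\id_D)\,\delta_{{}^*W}.
\]
Hence $\rho^l_D=(t^*\otimes\id_D)\,\delta_{{}^*W}$. Substituting this into
\eqref{eq:m2}, we find that the left side of \eqref{eq:radford} is
\[
 (t^*\otimes\id)\,\delta_{{}^*W\otimes W}\,(\id_D\otimes\coev_{{}^*W})
 =\big((t^*\otimes\id)\,\coev_{W^{***}}\big)\otimes\id_D ,
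\]
by the multiplicativity and naturality of $\delta$. This is the right side of
\eqref{eq:radford}, since
$(t^*\otimes\id)\coev_{W^{***}}=(\id\otimes t^{**})\coev_{V^*}$.
\end{proof}

\section{Ribbon structures of the Drinfeld center}\label{sec:main}

\subsection{A substitute for the Drinfeld isomorphism}

The usual Drinfeld isomorphism of an object is defined by means of its dual.
The following morphism exists for all objects of $\Zh$.

\begin{lemma}\label{lem:y}
There is a unique natural isomorphism $y_M:M^{**}\to M$ from $S^2U$ to $U$
such that
\begin{equation}\label{eq:y}
 \sigma_M(X)\,p=(\id_X\otimes y_M)\rot_{M,X}(p)
 \qquad(X\in\Ch,\ p:\one\to M\otimes X).
\end{equation}
It satisfies $y_M\otimes y_N=c_{N,M}\,c_{M,N}\,y_{M\otimes N}$.
\end{lemma}

\begin{proof}
The map $q\mapsto\sigma_M(X)\rot_{M,X}^{-1}(q)$ is a bijection
$\Hom(\one,X\otimes M^{**})\to\Hom(\one,X\otimes M)$, natural in $X$ and in
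$M\in\Zh$. For $X\in\C$ we have $\Hom(\one,X\otimes-)\cong\Hom(X^*,-)$. So the
Yoneda lemma gives a unique natural isomorphism $y$ satisfying \eqref{eq:y}
for $X\in\C$, and the equation extends to $X\in\Ch$ by colimits.

Let $p:\one\to M\otimes N\otimes X$. By \eqref{eq:rot1}, two applications of
\eqref{eq:y}, and the fact that $c_{M,N}$ is a morphism of $\Zh$,
\begin{align*}
 (\id_X\otimes y_M\otimes y_N)\rot_{M\otimes N,X}(p)
 &=\sigma_N(X\otimes M)\,\sigma_M(N\otimes X)\,p\\
 &=(\id_X\otimes c_{N,M})\,\sigma_{N\otimes M}(X)\,(c_{M,N}\otimes\id_X)\,p\\
 &=(\id_X\otimes c_{N,M}c_{M,N})\,\sigma_{M\otimes N}(X)\,p .
\end{align*}
The last assertion follows from \eqref{eq:y} for $M\otimes N$ and the Yoneda
lemma.
\end{proof}

By \eqref{eq:rot2}, a special case of \eqref{eq:y} is
\begin{equation}\label{eq:yf}
 \sigma_M(V^*)\,(f\otimes\id)\,\coev_V=(\id_{V^*}\otimes y_Mf^{**})\,\coev_{V^*}
 \qquad(V\in\C,\ f:V\to M).
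\end{equation}

\subsection{The classification}

For an invertible object $\bb$ of $\Zh(S^2)$, put
\[
 \theta^{\bb}_M=(y_M\,\Theta(\bb)_M)^{-1}\qquad(M\in\Zh).
\]

\begin{theorem}\label{thm:main}
Let $\C$ be any tensor category over an algebraically closed field, and let
$\Zh$ be the Drinfeld center of its ind-completion.
\begin{enumerate}
\item The map $\bb\mapsto\theta^{\bb}$ is a bijection from $\Inv\Zh(S^2)$ to
the set of twists of $\Zh$.
\item The twist $\theta^{\bb}$ is a ribbon structure if and only if
$S^2(\bb)\otimes\bb$ is of Radford type.
\item If $\C$ is Frobenius, then $\DD_\C$ is the only invertible object of
Radford type up to isomorphism. Hence the ribbon structures of $\Zh$ are in
bijection with
\[
 \{[\bb]\in\Inv\Zh(S^2)\mid S^2(\bb)\otimes\bb\cong\DD_\C\}.
\]
\end{enumerate}
\end{theorem}

The proof is in \S\ref{subsec:proof}. It expresses both the ribbon condition
and the identity \eqref{eq:radford} through the morphisms $u(\varphi)$ that we
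introduce next.

\subsection{Pairings and partial Drinfeld morphisms}

Let $N\in\Zh$ and $W\in\C$, and let $\varphi:N\to W$ be a morphism of $\Ch$.
Define $u(\varphi):N\to W^{**}$ by
\begin{equation}\label{eq:u}
 \ev_{W^*}\,(u(\varphi)\otimes\id_{W^*})
 =\ev_W\,(\id_{W^*}\otimes\varphi)\,\sigma_N(W^*).
\end{equation}
For $N\in\mathcal{Z}(\C)$, the morphism $u(\id_N)$ is the Drinfeld
isomorphism.

\begin{lemma}\label{lem:radcenter}
An invertible object $\EE=(E,\delta)$ of $\Zh(S^4)$ is of Radford type if and
only if
\begin{equation}\label{eq:radcenter}
 u(\varphi)^{**}=\varphi^{****}\,\Theta(\EE)_N\,y_N
\end{equation}
for all $N\in\Zh$, $W\in\C$ and $\varphi:N\to W$.
\end{lemma}

\begin{proof}
Given such $\varphi$ and a morphism $f:V\to N$ with $V\in\C$, put
\[
 \rho_X=(\id_X\otimes\varphi)\,\sigma_N(X)\,(f\otimes\id_X).
\]
Then $t(\rho)=u(\varphi)f$. By the multiplicativity of $\sigma_N$ and
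\eqref{eq:yf},
\[
 \rho_{V^*\otimes E}\,(\coev_V\otimes\id_E)
 =\big(\id_{V^*}\otimes(\id_E\otimes\varphi)\sigma_N(E)\big)
 \big((\id\otimes y_Nf^{**})\coev_{V^*}\otimes\id_E\big).
\]
By the naturality of $\delta$ and \eqref{eq:Theta},
$\delta_W(\id_E\otimes\varphi)\sigma_N(E)
=\varphi^{****}\Theta(\EE)_N\otimes\id_E$. So the left side of
\eqref{eq:radford} is
\[
 \big((\id_{V^*}\otimes\varphi^{****}\Theta(\EE)_N\,y_Nf^{**})\,
 \coev_{V^*}\big)\otimes\id_E .
\]
Thus \eqref{eq:radford} holds for this $\rho$ if and only if
\eqref{eq:radcenter} holds after precomposition with $f^{**}$.

The morphisms $f^{**}$ are jointly epic, so it remains to see that every
natural transformation $\rho:V\otimes(-)\to(-)\otimes W$ arises in this way.
Take $N=L(V)$ and $f=\eta_V$, and define $\varphi$ by
$\varphi\,i_X(V)=(\ev_X\otimes\id_W)(\id_{X^*}\otimes\rho_X)$. Then
\eqref{eq:a1} and a zigzag identity recover $\rho$.
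\end{proof}

\begin{lemma}\label{lem:pairing}
Let $b:M\otimes N\to\one$ be a morphism of $\Zh$. Let $W\in\C$ and
$f:W^*\to M$, and let $\varphi:N\to W$ be the morphism of $\Ch$ determined by
$b(f\otimes\id_N)=\ev_W(\id\otimes\varphi)$. Then
\[
 b\,(y_Mf^{**}\otimes\id_N)=\ev_{W^{**}}\,(\id\otimes u(\varphi)).
\]
\end{lemma}

\begin{proof}
Put $V=W^*$ and $p=(f\otimes\id)\coev_V$. Define $\omega:N\to V^*$ by
$\ev_{V^*}(\id\otimes\omega)=b(y_Mf^{**}\otimes\id_N)$. By \eqref{eq:yf},
$\omega=(\id_{V^*}\otimes b)(\sigma_M(V^*)p\otimes\id_N)$. Since $b$ is a
morphism of $\Zh$,
\[
 b\otimes\id_V=(\id_V\otimes b)(\sigma_M(V)\otimes\id_N)(\id_M\otimes\sigma_N(V)).
\]
Using this, and then the naturality of $\sigma_M$ with respect to $\ev_V$, we
get
\begin{align*}
 \ev_V\,(\omega\otimes\id_V)
 &=(\ev_V\otimes b)\,(\sigma_M(V^*\otimes V)\otimes\id_N)\,(p\otimes\sigma_N(V))\\
 &=b\,(\id_M\otimes\ev_V\otimes\id_N)\,(p\otimes\sigma_N(V))\\
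 &=b\,(f\otimes\id_N)\,\sigma_N(V)
 =\ev_W\,(\id\otimes\varphi)\,\sigma_N(W^*).
\end{align*}
Comparison with \eqref{eq:u} gives $\omega=u(\varphi)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

(1) Let $j:U\to S^2U$ be a natural isomorphism and put $\theta=(yj)^{-1}$. By
Lemma~\ref{lem:y}, $\theta$ satisfies \eqref{eq:twist} if and only if
$j_{M\otimes N}=j_M\otimes j_N$ for all $M,N$. The latter condition forces
$j_{\one}=\id$, so it says that $j$ is monoidal. In that case each $\theta_M$
is a morphism of $\Zh$, by Lemma~\ref{lem:central} with $F=\id$ and $m=1$.
Hence twists correspond bijectively to monoidal natural isomorphisms
$U\to S^2U$, and Theorem~\ref{thm:Theta} applies.

(2) Put $j=\Theta(\bb)$ and $\theta=\theta^{\bb}$, and let
$z_N=j_N\theta_N^{-1}:N\to N^{**}$. Let $b:M\otimes N\to\one$ be a morphism of
$\Zh$. Since $j$ is natural and monoidal, $b=b^{**}(j_M\otimes j_N)$.
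Therefore
\begin{align*}
 b\,(\theta_M^{-1}\otimes\id_N)&=b\,(y_M\otimes\id_N)\,(j_M\otimes\id_N),\\
 b\,(\id_M\otimes\theta_N^{-1})&=b^{**}(\id_{M^{**}}\otimes z_N)\,(j_M\otimes\id_N).
\end{align*}
Condition \eqref{eq:ribbon} is unchanged if $\theta$ is replaced by
$\theta^{-1}$. So it holds for $b$ if and only if
\begin{equation}\label{eq:rib2}
 b\,(y_M\otimes\id_N)=b^{**}(\id_{M^{**}}\otimes z_N).
\end{equation}
We test \eqref{eq:rib2} against the jointly epic morphisms
$f^{**}\otimes\id_N$, where $f:W^*\to M$ and $W\in\C$. With $\varphi$ as in
Lemma~\ref{lem:pairing}, the left side becomes
$\ev_{W^{**}}(\id\otimes u(\varphi))$ and the right side becomes
$\ev_{W^{**}}(\id\otimes\varphi^{**}z_N)$. By Lemma~\ref{lem:freepair}, every
$\varphi:N\to W$ arises from some $b$, with $M=L(W^*)$ and $f=\eta_{W^*}$.
Hence $\theta$ is a ribbon structure if and only if
\begin{equation}\label{eq:rib3}
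 u(\varphi)=\varphi^{**}z_N\qquad
 \text{for all }N\in\Zh,\ W\in\C\text{ and }\varphi:N\to W .
\end{equation}
Naturality of $j$ with respect to $\theta_N^{-1}=y_Nj_N$ gives
$(\theta_N^{-1})^{**}=j_N\theta_N^{-1}j_N^{-1}=j_Ny_N$. By
Corollary~\ref{cor:square},
\[
 z_N^{**}=j_N^{**}\,j_N\,y_N=\Theta(S^2(\bb)\otimes\bb)_N\,y_N .
\]
So the double dual of \eqref{eq:rib3} is \eqref{eq:radcenter} for
$\EE=S^2(\bb)\otimes\bb$, and Lemma~\ref{lem:radcenter} proves (2).

(3) The invertible object $\DD_\C$ is of Radford type by
Theorem~\ref{thm:Dn}. Let $\EE$ be any invertible object of Radford type. By
Lemma~\ref{lem:radcenter},
$\varphi^{****}\Theta(\EE)_N=\varphi^{****}\Theta(\DD_\C)_N$ for all
$\varphi:N\to W$ with $W\in\C$. These morphisms $\varphi$ are jointly monic
because $\C$ is Frobenius (\S\ref{subsec:ind}). Thus
$\Theta(\EE)=\Theta(\DD_\C)$, and $\EE\cong\DD_\C$ by
Theorem~\ref{thm:Theta}. \qed

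\begin{remark}
If $\C$ is finite, then $\Gamma$ can be chosen finite-dimensional, so
$L(V)\in\mathcal{Z}(\C)$ for $V\in\C$. Every object of $\Zh$ is then a
directed union of objects of $\mathcal{Z}(\C)$, and the two categories have
the same twists and ribbon structures. For ribbon $\theta^{\bb}$, equation
\eqref{eq:rib3} with $\varphi=\id$ reads $\theta^{\bb}=u^{-1}\Theta(\bb)$,
where $u$ is the Drinfeld isomorphism. So part (3) specializes to
\cite[Theorem 5.4]{Sh}, with the same bijection.
\end{remark}

\subsection{Applications to spherical categories and Hopf algebras}

A pivotal structure $p:\id\to S^2$ of $\C$ gives an invertible object
$(\one,p)$ of $\Zh(S^2)$. For Frobenius $\C$, we call $p$ \emph{spherical} if
$(\one,p^{**}p)\cong\DD_\C$ (cf.\ \cite{DSS,SS}). Theorem~\ref{thm:main}
yields the following, which for finite $\C$ is in \cite{Sh,MW}.

\begin{corollary}
Let $\C$ be a Frobenius tensor category with a pivotal structure $p$. The
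twist $\theta^{(\one,p)}$ of $\Zh$ is a ribbon structure if and only if $p$ is
spherical. In that case $\mathcal{Z}(\C)$ is a ribbon category.
\end{corollary}

Next let $H$ be a Hopf algebra with bijective antipode $s$, and let $\C$ be
its category of finite-dimensional right comodules. Then $\Zh$ is the category
$\mathcal{YD}^H_H$ of all Yetter--Drinfeld modules. The comodule $X^{**}$ is
$X$ with the coaction $x\mapsto x_{(0)}\otimes s^2(x_{(1)})$.

An invertible object of $\Zh(S^{2i})$ has underlying comodule $k\ell$ for a
grouplike element $\ell$. Its structure map has the form
$\ell\otimes x\mapsto x_{(0)}\chi(x_{(1)})\otimes\ell$ for an algebra map
$\chi:H\to k$. This map is colinear for all $X$ if and only if
\begin{equation}\label{eq:pair}
 s^{2i}(h_{(1)})\,\chi(h_{(2)})\,\ell=\chi(h_{(1)})\,\ell\,h_{(2)}
 \qquad(h\in H).
\end{equation}
So $\Inv\Zh(S^{2i})$ is the set of pairs $(\ell,\chi)$ satisfying
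\eqref{eq:pair}. For $i=1$ these are the \emph{pairs in involution}, and the
square of $(\ell,\chi)$ is $(\ell^2,\chi*\chi)$.

If $H$ is co-Frobenius, then $\C$ is Frobenius, and we write $(g_H,\alpha_H)$
for the pair describing $\DD_\C$. Up to the choice of conventions, it consists
of the distinguished grouplike element and the modular function of $H$
\cite[\S6]{SS}.

\begin{corollary}
For any Hopf algebra $H$ with bijective antipode, the twists of
$\mathcal{YD}^H_H$ are in bijection with the pairs in involution
$(\ell,\chi)$. If $H$ is co-Frobenius, the ribbon structures correspond to the
pairs with $\ell^2=g_H$ and $\chi*\chi=\alpha_H$.
\end{corollary}

\begin{remark}\label{rem:free}
The category $\Zh$ cannot be replaced by $\mathcal{Z}(\C)$ in
Theorem~\ref{thm:main}. Let $H$ be the group algebra of a free group of rank
two, with $\operatorname{char}k\neq2$. Here $(g_H,\alpha_H)$ is trivial, so
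the four characters with values in $\{\pm1\}$ give four distinct ribbon
structures of $\Zh$. The only finite conjugacy class is $\{e\}$, so objects of
$\mathcal{Z}(\C)$ are concentrated in degree $e$. All four ribbon structures
therefore restrict to the identity on $\mathcal{Z}(\C)$.
\end{remark}

\subsection{Application to algebraic groups}

Let $\operatorname{char}k=0$, let $G$ be a connected affine algebraic group
with Lie algebra $\mathfrak g$, and let $\C=\Rep G$. This category is
Frobenius only when $G$ is reductive \cite{Su}. Its center $\Zh$ is the
category of conjugation-equivariant quasi-coherent sheaves on $G$, with the
convolution product. We identify $S^2$ with the identity in the usual way. By
\eqref{eq:pair} for $H=\mathcal{O}(G)$, an invertible object of $\Zh(S^{2i})$
is a pair $(\lambda,z)$ of a character $\lambda$ of $G$ and a central element
$z\in G(k)$. Its structure map is $1\otimes x\mapsto zx\otimes1$.

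\begin{theorem}
The twists of $\Zh$ are in bijection with all such pairs $(\lambda,z)$. The
ribbon structures correspond to the pairs with
\[
 \lambda^2=\det(\mathrm{Ad})^{-1}\quad\text{and}\quad z^2=e .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that
$(\det(\mathrm{Ad})^{-1},e)$ is the unique invertible object of Radford type.

Suppose that $(\mu,w)$ is of Radford type. First take $W=V$ and let $\rho$ be
the flip. Then $t(\rho)=\id$, and \eqref{eq:radford} says that $w$ acts
trivially on $V$. As $V$ is arbitrary, $w=e$. Next take $V=k$,
$W=\mathfrak g^*$ and $\rho_X(x)=\sum_ia_ix\otimes a^i$, where $(a_i)$ and
$(a^i)$ are dual bases of $\mathfrak g$ and $\mathfrak g^*$. Then
$t(\rho)\in\mathfrak g^*$ is the linear form
\[
 a\mapsto\textstyle\sum_i\langle a^i,[a_i,a]\rangle
 =-\operatorname{tr}(\operatorname{ad}a),
\]
while the left side of \eqref{eq:radford} is the differential $d\mu$. Hence
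$d\mu=-\operatorname{tr}\circ\operatorname{ad}$. Since $G$ is connected and
$\operatorname{char}k=0$, we get $\mu=\det(\mathrm{Ad})^{-1}$.

It remains to produce one invertible object of Radford type. Let $R$ be the
unipotent radical of $G$, with Lie algebra $\mathfrak r$ of dimension $d$, and
put $\Lambda=\bigwedge^d\mathfrak r^*$. For a rational $G$-module $M$, there
is a natural isomorphism $H^d(G,M)\cong H^d(\mathfrak r,M)^{G/R}$
\cite[\S5]{Ho}. As $\mathfrak r$ is nilpotent, the Chevalley--Eilenberg
complex gives $H^d(\mathfrak r,M)\cong(M/\mathfrak rM)\otimes\Lambda$. For
$M=X^*$ with $X\in\C$, we have $M/\mathfrak rM=(X^R)^*$. Since $G/R$ is
linearly reductive, we obtain natural isomorphisms
\[
 \Ext^d(X,\one)\cong\Hom_{G/R}(X^R,\Lambda)
 \cong\Hom_{G/R}(\Lambda,X^R)^*=\Hom_G(\Lambda,X)^* .
\]
By the Yoneda lemma, for $A\in\C$,
\begin{align*}
 \Hom(A,D_d)&\cong\int_{X}\Hom(\Lambda,X)^*\otimes_k\Hom(A,X)\\
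 &\cong\Nat(\Hom(\Lambda,-),\Hom(A,-))\cong\Hom(A,\Lambda).
\end{align*}
Thus $D_d\cong\Lambda$ is invertible, and $\DD_d$ is of Radford type by
Theorem~\ref{thm:Dn}.
\end{proof}

For example, if $G$ is a Borel subgroup of $\mathrm{SL}_2$, then $\Zh$ has
exactly two ribbon structures. If $G$ is a Borel subgroup of $\mathrm{PGL}_2$,
then $\det(\mathrm{Ad})$ generates the infinite cyclic character group. In
that case $\Zh$ has infinitely many twists, and none of them is a ribbon
structure.

\end{document}
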